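# Logarithmic S-matrix bounds on self-interacting dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cross section needed to reshape galactic halos converts any ceiling on the threshold amplitude of a dark scalar into a ceiling on its mass $M$. A recent numerical bootstrap, which discards the absorptive part below the EFT cutoff $\Lambda$, found $M\lesssim0.3$ GeV almost independently of $\Lambda$. We prove that this gapped problem, solved exactly, admits only the free amplitude. We then restore the light $s$-wave cut and derive analytic mass bounds that fall as $[\log(\Lambda/M)]^{-2/3}$. For a weakly coupled scalar with either sign of the interaction, $M\le136$, $80$ and $47$ MeV at $\Lambda/M=10$, $10^2$ and $10^4$. For repulsion the $s$ wave need not be weakly coupled at all: asymptotically, the threshold amplitude is at most $32\pi^2/[3\log(\Lambda^2/M^2)]$. These bounds hold up to an explicit remainder from the light higher partial waves.

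---

Whether dark matter feels any force besides gravity is still unknown. One handle is the inner structure of halos, which changes if dark matter particles scatter with $\sigma_{\rm self}/M\sim0.1$–$10\ {\rm cm^2/g}$ [1,2]. The heavier such self-interacting dark matter (SIDM) is, the larger its amplitude must be. Hui used unitarity at halo velocities to obtain $M\lesssim12$ GeV [3]. Chen, Wang and Zhou [4] recently added analyticity and crossing for a scalar that is weakly coupled below a scale $\Lambda$. Their primal bootstrap gives $M\lesssim0.29$ GeV for $M\ll\Lambda$.

That calculation uses the gapped bootstrap [5], in which the absorptive part is set to zero below $\Lambda$ and unitarity is imposed only above it. For $M\ll\Lambda$, the best dual bounds on the threshold amplitude in this model are $-173.32\lesssim\mathcal M_{\rm thr}\lesssim24.85$ [6]. They correspond to $0.31$ GeV for repulsion and $84$ MeV for attraction. About $0.3$ GeV also follows, for repulsion, from the absolute scattering-length bound of Lopez and Mennessier [7]. Masses near $0.1$ GeV are familiar from tree-level perturbativity in the singlet model [8], but these are estimates within one Lagrangian. A modelled low-energy absorptive part was included in Ref. [9], without low-energy unitarity.

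In this Letter we first solve the gapped problem exactly and find that its optimum is zero. The light cut therefore has to be kept. Keeping its $s$ wave, we find that the mass bound decreases logarithmically with the cutoff. Our tools are the Roy equation [10], the Herglotz property of inverse amplitudes [11], and dual functionals [7,12]. No numerical optimization is involved.

## S-matrix bootstrap setup

We set $M=1$ and write the identical-scalar amplitude as

$$T(s,t)\equiv\frac{\mathcal M}{16\pi}=\sum_{\ell\ \rm even}(2\ell+1)\,a_\ell(s)\,P_\ell\Big(1+\frac{2t}{s-4}\Big).$$

Let $A={\rm Im}\,T$, $f=a_0$ and $a=T(4,0)$. Attraction means $a>0$. Unitarity confines each partial wave to a disc,

$$\rho\,|a_\ell|^2\le2\,{\rm Im}\,a_\ell,\qquad\rho=\sqrt{1-4/s}.\tag{1}$$

As in Ref. [4], we assume crossing symmetry, finite $a$, no singularities below threshold, and a twice-subtracted dispersion relation for $-(\Lambda^2-4)<t\le0$. With $p=s-4$, $m=\mu-4$ and $\tau=-t$, it reads

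$$T(s,t)=a+\frac1\pi\int_4^\infty d\mu\,\big[A(\mu,t)\,k_1+A(\mu,0)\,k_2\big],\tag{2}$$

$$k_1=\frac1{m-p}-\frac1{m-\tau}+\frac1{\mu+p-\tau}-\frac1\mu,\qquad k_2=\frac1{m-\tau}-\frac1m+\frac1{\mu+\tau}-\frac1\mu .$$

We call $\mu<\Lambda^2$ the light cut and $\mu>\Lambda^2$ the heavy cut. The gapped model drops the light cut.

Averaging Eq. (2) over $0\le\tau\le p$ gives, for $4<s<\Lambda^2$,

$${\rm Re}\,f(s)=a+\frac1\pi\,\mathcal P\!\!\int_4^{\Lambda^2}\!d\mu\,K_0\,{\rm Im}\,f(\mu)+h(s)+R(s),\tag{3}$$

where

$$h(s)=\frac1\pi\int_{\Lambda^2}^\infty\!d\mu\sum_\ell(2\ell+1)K_\ell\,{\rm Im}\,a_\ell,\qquad K_\ell=\frac1p\int_0^p\!d\tau\Big[P_\ell\Big(1-\frac{2\tau}m\Big)k_1+k_2\Big].$$

In particular,

$$K_0=\frac1{m-p}-\frac1m+\frac2p\log\Big(1+\frac p\mu\Big)-\frac2\mu .$$

The remainder $R$ comes from the $\ell\ge2$ part of the light cut, and we write $r=\sup|R|$. Reference [4] neglects both $R$ and the light $s$-wave integral. In $\lambda\phi^4$ theory the latter starts at order $\lambda^2$, while $R$ starts at order $\lambda^4$. We keep both. Our logarithmic bounds use Eq. (1) only for the $s$ wave below $\Lambda$, together with ${\rm Im}\,a_\ell\ge0$.

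## Self-interaction cross section

At halo velocities $\sigma_{\rm self}=|\mathcal M_{\rm thr}|^2/(128\pi M^2)$, where $\mathcal M_{\rm thr}=16\pi a$. Equating this to the benchmark $\kappa\,10^{-24}(M/{\rm GeV})\,{\rm cm}^2$ gives [4]

$$M=0.289\ {\rm GeV}\ \kappa^{-1/3}\Big(\frac{|\mathcal M_{\rm thr}|}{16\pi^2}\Big)^{2/3}.\tag{4}$$

We may suppose $|a|>r$, and we define

$$z=\frac{\pi}{|a|-r},\qquad\text{so that}\qquad|\mathcal M_{\rm thr}|=\frac{16\pi^2}{z}+16\pi r .$$

The result of Ref. [4] is $z\gtrsim1$. Our task is to raise this lower bound.

## Analytic implementation

Two ingredients replace the semidefinite program.

*Kernel inequalities.* Let $x(s)=s(s-4)$ and $y(s)=s^2(s-4)$. For $\zeta=x$ or $y$, define

$$K_\zeta(s,\mu)=\frac{\zeta'(\mu)}{\zeta(\mu)-\zeta(s)}-\frac{\zeta'(\mu)}{\zeta(\mu)} .$$

Here $K_x$ is the forward kernel, and $K_y$ is the $s$-wave kernel on the crossing-symmetric curve $st+tu+us=0$ (cf. Ref. [13]). We claim that, for all even $\ell$,

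$$K_y\le K_0<K_x\qquad(s\ne\mu),\tag{5}$$

$$0\le K_\ell\le K_0\qquad(\mu>s),\tag{6}$$

$$K_\ell\ge\frac1{12}\,\frac{x(s)\,x'(\mu)}{x(\mu)^2}\qquad(m\ge2p).\tag{7}$$

To prove Eq. (5), write

$$k_1+k_2=\frac1{\mu-s}+\frac{2\mu+p}{\mu^2+\mu p+tu}-\frac1m-\frac2\mu .$$

This decreases strictly with $tu$. It equals $K_x$ at $tu=0$ and $K_y$ at $tu=sp$, while physical angles have $0\le tu\le p^2/4<sp$.

Now let $\mu>s$. Then $k_1\ge0$, so $K_\ell\le K_0$, and it suffices to prove the lower bounds for $\ell\ge2$. Put $\xi=\tau/m$, $c=1-2\xi$ and $q(c)=P_\ell'(c)/P_\ell'(1)$. Legendre's equation gives $\int_0^\tau P_\ell\,d\tau'=\tau(1-\xi)q$. Since $k_1$ vanishes at $\tau=p$, integration by parts yields

$$pK_\ell=\int_0^p\frac{\tau\,(qU+V)}{m(m-\tau)}\,d\tau,\qquad U=1-\frac{(m-\tau)^2}{(\mu+p-\tau)^2},\qquad V=1-\frac{m(m-\tau)}{\mu(\mu+\tau)}.\tag{8}$$

We need two facts about $q$.

First, $q$ is a zonal spherical function on $S^4$, hence a positive-definite kernel [14]. For $0\le c\le1$ there are five unit vectors in $\mathbb R^5$ with mutual inner products $c$. Thus $5+20q\ge0$, so $q\ge-1/4$ for $c\ge0$.

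Second, Laplace's formula

$$q=\frac2\pi\int_0^\pi\big(c+i\sqrt{1-c^2}\cos\varphi\big)^{\ell-1}\sin^2\!\varphi\,d\varphi$$

gives $|q|\le(1+3c^2)/4$ for $\ell\ge4$, while $q=c$ for $\ell=2$. In both cases $|q|\le\max(1/3,|c|)$.

Suppose $p\ge m/2$. We have $0\le U\le1$ and $V\ge2\xi/(1+\xi)$. For $\xi\ge1/2$ this lower bound on $V$ is at least $\max(1/3,2\xi-1)$, so the integrand of Eq. (8) is nonnegative there. Therefore

$$pK_\ell\ge\int_0^{1/2}\frac{\xi\,d\xi}{1-\xi}\Big(\frac{2\xi}{1+\xi}-\frac14\Big)=\log3-1-\frac14\Big(\log2-\frac12\Big)>0 .$$

Suppose instead $p\le m/2$. We have $U\le s(\mu+m)/\mu^2$ and $m-\tau\ge m/2$. The term $qU$ therefore contributes at least $-sp^2(\mu+m)/(4m^2\mu^2)$ to Eq. (8). The term $V$ contributes $\int_0^pk_2\,d\tau$, and

$$k_2=\frac{\tau(\tau+4)(\mu+m)}{m\mu(m-\tau)(\mu+\tau)}\ge\frac{\tau(\tau+4)(\mu+m)}{m^2\mu^2}.$$

This contribution is at least $sp^2(\mu+m)/(3m^2\mu^2)$. Since $x'(\mu)=\mu+m$, Eqs. (6) and (7) follow.

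*A unitarity inequality for Herglotz functions.* Let $g(\zeta)$ be Herglotz, that is, analytic with ${\rm Im}\,g\ge0$ in the upper half plane. Fix a sign $\pm$. Suppose that almost everywhere on a real interval $J$,

$${\rm Im}\,g={\rm Im}\,a_\ell,\qquad\pm{\rm Re}\,g\le\pm{\rm Re}\,a_\ell,\tag{9}$$

for a partial wave obeying Eq. (1). The function

$$\Phi_\pm(g)=-\frac1g\pm\frac1\pi\log(\pm g)$$

is a sum of two Herglotz functions. Where $\pm{\rm Re}\,g\le0$, the second term has imaginary part at least $1/2$. Elsewhere on $J$ we have $|g|\le|a_\ell|$, so Eq. (1) gives ${\rm Im}(-1/g)\ge\rho/2$. Hence ${\rm Im}\,\Phi_\pm\ge\rho/2$ on $J$.

Let $g$ be analytic with $\pm g>0$ on an interval $[\zeta_2,\zeta_1]$ to the left of $J$. Every part of the Herglotz representation of $\Phi_\pm$ contributes nonnegatively to its increase over this interval. Keeping only the part from $J$ gives

$$\Phi_\pm\big(g(\zeta_1)\big)-\Phi_\pm\big(g(\zeta_2)\big)\ge\frac1{2\pi}\int_Jd\zeta\,\rho\,\Big(\frac1{\zeta-\zeta_1}-\frac1{\zeta-\zeta_2}\Big).\tag{10}$$

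## Sharply gapped scalar

Suppose that the integral in Eq. (2) starts at $\Lambda^2>4$ and that Eq. (1) holds above $\Lambda^2$. This is the problem discretized in Ref. [4]. We show in two steps that $T\equiv0$.

*Every partial wave vanishes at the edge.* For $s$ near $\Lambda^2$, on either side, project Eq. (2) over $0\le\tau\le p/2$. Only physical absorptive parts enter, so $|A(\mu,t)|\le A(\mu,0)$. The only singular term is $1/(m-p)$, and it multiplies

$$j(p,\mu)=\frac2p\int_0^{p/2}d\tau\,P_\ell(1-2\tau/p)\,A(\mu,-\tau).$$

Near the edge, $j(m,\mu)={\rm Im}\,a_\ell(\mu)$ and $|\partial_pj|\le{\rm const}\times A(\mu,0)$. By dominated convergence, for a fixed $\mu_1$ slightly above $\Lambda^2$,

$$a_\ell(s)=F(s)+B(s),\qquad F(s)=\frac1\pi\int_{\Lambda^2}^{\mu_1}\frac{{\rm Im}\,a_\ell(\mu)}{\mu-s}\,d\mu,$$

with $B$ real and continuous. Since $F$ increases below the edge, the limit $b=a_\ell(\Lambda^2-0)$ exists in $(-\infty,\infty]$.

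Assume $b\ne0$, let $\pm$ be its sign, and take $0<\epsilon<|b|$. The Herglotz function $g=F+B(\Lambda^2)\mp\epsilon$ obeys Eq. (9) just above $\Lambda^2$, and $\pm g>0$ just below. Equation (10) then gives

$$\Phi_\pm\big(g(s)\big)\ge\frac{\rho(\Lambda^2)}{2\pi}\log\frac1{\Lambda^2-s}-{\rm const}\qquad(s\uparrow\Lambda^2).$$

If $b$ is finite, the left side stays bounded. If $b=\infty$, then ${\rm Im}\,a_\ell\le2/\rho$ lets $g$ grow only logarithmically, so the left side grows at most as a double logarithm. Both cases are contradictory. Hence $a_\ell(\Lambda^2-0)=0$ for every $\ell$.

*The absorptive part vanishes.* For $s<\Lambda^2$ define

$$T_n(s)=\frac{n+1}p\int_0^pd\tau\,(1-\tau/p)^n\,T(s,-\tau).$$

This is a finite combination of partial waves, so $T_n(\Lambda^2-0)=0$. Let $K_\ell^{(n)}$ be the same average of $P_\ell k_1+k_2$. We bound it from below, uniformly in $n$, $\ell$ and $s$.

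For $m\ge2p$, we have $|P_\ell k_1+k_2|\le K_x\le2x(s)x'(\mu)/x(\mu)^2$.

For $p<m\le2p$, we use $P_\ell k_1+k_2\ge P_\ell/(m-p)-3/m$. The weight $(1-\tau/p)^n$ is a positive multiple of $(c+2p/m-1)^n$, which has nonnegative Legendre coefficients. Its integral against $P_\ell(c)$ over $0\le\tau\le m$ is therefore nonnegative. Removing the range $p<\tau<m$ lowers the average of $P_\ell$ by at most $[(m-p)/p]^{n+1}$. Thus $K_\ell^{(n)}\ge-1/p-3/m\ge-5/m$.

These lower bounds are integrable against $A(\mu,0)$. We can therefore apply Fatou's lemma, first as $s\uparrow\Lambda^2$ and then as $n\to\infty$, to obtain

$$a+\frac1\pi\int_{\Lambda^2}^\infty d\mu\,A(\mu,0)\,K_x(\Lambda^2,\mu)\le0 .$$

Because $K_\ell\le K_0$ and $K_x$ increases with $s$, it follows that

$$f(s)\le-\frac1\pi\int_{\Lambda^2}^\infty d\mu\,A(\mu,0)\,(K_x-K_0).$$

The difference $K_x-K_0$ is continuous and strictly positive, while $f(\Lambda^2-0)=0$. Hence $A=0$. Then $T=a=f$, and so $T\equiv0$.

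This is our first main result: **the exact optimum of the gapped bootstrap is $\mathcal M_{\rm thr}=0$.** The proof does not use $M\neq0$, so it also covers the massless model of Refs. [5,6].

The mechanism is Cooper's logarithm at a sharp edge in the density of states, with crossing supplying attraction in higher waves much as in the Kohn–Luttinger effect [15]. A logarithm is invisible to a finite grid, and the grid of Ref. [4] begins at $(1+10^{-4})\Lambda^2$. The result does not exclude SIDM. It shows that an interacting theory must have a light cut, to which we now turn.

## Generic weakly coupled scalar

Write $\Lambda=2\cosh\theta$, $x_\Lambda=x(\Lambda^2)$ and $y_\Lambda=y(\Lambda^2)$. Substituting $\mu=4\cosh^2\vartheta$ gives

$$\frac12\int_0^{x_\Lambda}\!\rho\,\frac{dx}x=2\theta-\tanh\theta,\qquad\frac12\int_0^{y_\Lambda}\!\rho\,\frac{dy}y=3\theta-2\tanh\theta .\tag{11}$$

We use two measures of weak coupling. The first is the fraction of the threshold amplitude generated by the light $s$-wave cut,

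$$\eta=\frac{I}{|a|-r},\qquad I=\frac1\pi\int_4^{\Lambda^2}d\mu\,\Big(\frac1m+\frac2\mu\Big){\rm Im}\,f .$$

The term dropped in Ref. [4] varies by at least $2I/3$ along the forward line between threshold and infinity. That approximation therefore presupposes $\eta\ll1$.

The second measure is the running coupling $\lambda_\Lambda=-\mathcal M(s,0)$, evaluated at the point $x(s)=-x_\Lambda$, where $|s|\simeq\Lambda^2$. We write $z_\Lambda=16\pi^2/\lambda_\Lambda$.

*Attraction.* Let $a>r$ and $\eta<1$, and take

$$g(\zeta)=a-r+\frac\zeta\pi\int_0^{y_\Lambda}\frac{{\rm Im}\,f\;dy}{y\,(y-\zeta)}.$$

Equation (6) gives $h\ge0$. By Eqs. (3) and (5), $g$ obeys Eq. (9) with the upper sign on $J=(0,y_\Lambda)$. On the negative axis, $g$ increases from $(1-\eta)(a-r)>0$ to $a-r$. Sending $\zeta_1\to0$ and $\zeta_2\to-\infty$ in Eq. (10) gives

$$\frac{\eta\,z}{1-\eta}-\log(1-\eta)\ \ge\ 3\theta-2\tanh\theta .\tag{12}$$

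The left side increases with $\eta$, so any upper bound on $\eta$ may be inserted. Some such condition is needed for attraction, because a virtual state approaching threshold makes $a$ arbitrarily large [16].

*Repulsion.* Let $a<-r$, and take

$$g(\zeta)=a+r+\frac\zeta\pi\int_0^{x_\Lambda}\frac{{\rm Im}\,f\;dx}{x\,(x-\zeta)}+\frac\zeta\pi\int_{x_\Lambda}^\infty\frac{A(\mu,0)\,dx}{x\,(x-\zeta)}.$$

By Eqs. (3), (5) and (6), $g$ obeys Eq. (9) with the lower sign on $J=(0,x_\Lambda)$. It is negative for $\zeta\le0$. Comparison with the forward dispersion relation, using $A(\mu,0)\ge{\rm Im}\,f$, gives $16\pi|g(-x_\Lambda)|\le\lambda_\Lambda$.

We apply Eq. (10) with $\zeta_1\to0$ and $\zeta_2=-x_\Lambda$, and use $\rho\le\tanh\theta$ in the subtracted term. The result is

$$z+\log z\ \ge\ z_\Lambda+\log z_\Lambda+2\theta-\Big(1+\frac12\log2\Big)\tanh\theta .\tag{13}$$

This is a nonperturbative lower bound on the running of the coupling. A theory that is weakly coupled up to $\Lambda$ has $\lambda_\Lambda\le(4\pi)^2$, that is, $z_\Lambda\ge1$.

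The condition on $\lambda_\Lambda$ can be traded for the assumptions of Ref. [4]. If the $\ell\ge2$ light cut is neglected, the heavy part of Eq. (2) is crossing symmetric by itself. For such an amplitude with $M\ll\Lambda$ and $0\le{\rm Im}\,a_\ell\le2$, the coefficient of $s^2+t^2+u^2$ in $\mathcal M$ is at most $0.794\,(4\pi)^2/\Lambda^4$ [17]. The heavy cut then adds at most $1.59\,(4\pi)^2$ to $\lambda_\Lambda$, and the light cut adds at most $16\pi I$. Up to mass corrections to the quoted bound,

$$\frac1{z_\Lambda}\le\frac{1+\eta}{z}+1.59 .\tag{14}$$

Equations (12) and (13) are our second main result. Table I converts them into masses with Eq. (4).

**Table I.** Upper bounds on $M$ in MeV for $\kappa=1$, rounded up. As in Ref. [4], $r$ is neglected; it adds $16\pi r$ to the bound on $|\mathcal M_{\rm thr}|$. The entries $\approx290$ are the small-$M/\Lambda$ value quoted there.

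| $\Lambda/M$ | $\sqrt{10}$ | $10$ | $10^2$ | $10^4$ |
|---|---|---|---|---|
| $\theta$ | 1.032 | 2.292 | 4.605 | 9.210 |
| Ref. [4] | 340 | ≈290 | ≈290 | ≈290 |
| Repulsive, $\lambda_\Lambda\le(4\pi)^2$ | 215 | 136 | 80 | 47 |
| Repulsive, Eq. (14) with $\eta\le1/2$ | – | 176 | 88 | 49 |
| Attractive, $\eta\le1/2$ | 322 | 111 | 59 | 34 |
| Attractive, $\eta\le1/10$ | 53 | 24 | 13 | 8 |

The value $\eta=1/2$ lets the light cut supply half of the threshold amplitude, far beyond the range of the gapped approximation. The attractive figure of $84$ MeV inferred from Ref. [6] presumes $\eta=0$, and the bound (12) tends to zero as $\eta\to0$.

## Repulsive scalar at arbitrary coupling

For repulsion we can remove the conditions on both $\eta$ and $\lambda_\Lambda$, and also improve the coefficient of the logarithm. Let $L=\log(\Lambda^2/M^2)$ be large. Below, $C$ and the $O$ symbols denote numerical constants that do not depend on the amplitude or on $\Lambda$.

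Put $v=\log p$ and $N=\log[(\Lambda^2-4)/2]=L+O(1)$. We integrate Eq. (3) against the weight

$$\omega(v)=\omega_1(v)-\frac{192}{N^2}\,\chi(v-N),\qquad\omega_1(v)=\frac{2(N-v)}{N^2}\,\mathbb 1_{0\le v\le N}.$$

Here $\chi\ge0$ is a fixed smooth function of unit integral, supported in $[-\log2,0]$.

*The heavy cut drops out.* Let $\gamma=\pi^{-1}\int_{x_\Lambda}^\infty A(\mu,0)\,dx/x^2$. Equations (5)–(7) give

$$\frac{\gamma\,x(s)}{12}\le h(s)\le2\gamma\,x(s)\qquad(v\le N).$$

Let $x_*$ be the value of $x$ at $v=N$. Then $x\le x_*e^{v-N}$ for $v\le N$, and $x\ge x_*/4$ on the support of $\chi$. Therefore

$$\int\omega h\,dv\le\frac{\gamma x_*}{N^2}\Big(4-\frac{192}{48}\Big)=0 .$$

*The dual bound.* With $v'=\log m$, define $w(v')=-(m/\pi)\,\mathcal P\!\int\omega K_0\,dv$. Maximizing $-\omega\,{\rm Re}f-w\,{\rm Im}f$ over the disc (1) at each energy gives

$$-a\int\omega\,dv\ \le\int_{-\infty}^{N+\log2}\!dv'\,\frac{\sqrt{\omega^2+w^2}-w}\rho+\bar R,\qquad\bar R=\int\omega R\,dv .\tag{15}$$

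To estimate $w$, we write

$$-mK_0=\frac1{1-e^{v'-v}}+2\rho^2\,\Psi(v-\log\mu),\qquad\Psi(u)=1-e^{-u}\log(1+e^u),$$

with $\rho^2=m/\mu$. The function $\Psi$ is a cumulative probability distribution with $\Psi(u)\le e^u/2$. Its mean is

$$\int_0^\infty(1-\Psi)\,du-\int_{-\infty}^0\Psi\,du=2\log2-(2\log2-1)=1 .$$

In terms of $W(v)=\int_v^\infty\omega_1=\min\{1,(N-v)_+^2/N^2\}$, we obtain

$$\pi w=W(v')+\int_0^\infty\frac{\omega_1(v'+u)-\omega_1(v'-u)}{e^u-1}\,du+2\rho^2\!\int W(\log\mu+u)\,d\Psi(u)+O(N^{-2}).\tag{16}$$

The error term is the contribution of $\chi$. The second term is at least $-2\pi^2/(3N^2)$, because $\omega_1+2v/N^2$ is nondecreasing. The third term is nonnegative. Setting $d=N-v'$, we thus have $w>0$ for $v'<0$, and

$$\pi N^2w\ge d_+^2-C\qquad(v'\ge0).\tag{17}$$

For $v'\ge0$ and $d\ge1$ we also keep the third term. Replacing $W$ in it by the convex function $(N-v)_+^2/N^2$ costs $O(e^{-v'}/N)$, since $\Psi\le e^u/2$. Jensen's inequality then bounds the integral below by $(N-\log\mu-1)_+^2/N^2$. Using $\log\mu=v'+O(e^{-v'})$ and $\rho^2=1-O(e^{-v'})$, we find

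$$\pi N^2w\ge3d^2-4d-C\,(1+d^2e^{-v'}).\tag{18}$$

Now fix a large constant $d_0$ and split the integral in Eq. (15) into three ranges.

- For $v'<0$, we have $\omega=0$ and $w>0$, so the integrand vanishes.
- For $d\le d_0$, both $|\omega|$ and the negative part of $w$ are $O(N^{-2})$. This range contributes $O(N^{-2})$.
- For $d_0\le d\le N$, Eq. (17) gives $\pi N^2w\ge d^2/2$. Together with Eq. (18), this bounds the integrand by

$$\frac{\omega^2}{2\rho w}\le\frac{2\pi}{3N^2}\Big[1+\frac4{3d}+C\,(d^{-2}+e^{-v'})\Big].$$

Integrating, and using $\int\omega\,dv=1-O(N^{-2})$, we arrive at our third main result:

$$-\mathcal M_{\rm thr}\ \le\ \frac{32\pi^2}{3L}\Big(1+\frac{4\log L}{3L}+\frac CL\Big)+16\pi\big[1+O(L^{-2})\big]\bar R ,\tag{19}$$

where $|\bar R|\le[1+O(L^{-2})]\,r$. When $\bar R=o(1/L)$, the mass bound at large $L$ is

$$M\lesssim0.22\ {\rm GeV}\ \kappa^{-1/3}\,\big[\log(\Lambda^2/M^2)\big]^{-2/3}.\tag{20}$$

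For comparison, consider a $\phi^4$ coupling that reaches a fixed value at $\Lambda$. Two-loop running gives the first term of Eq. (19), with $34/27$ in place of $4/3$. Perturbation theory thus indicates that the leading coefficient cannot be lowered.

Unlike the triviality results for lattice $\phi^4$ theory [18], Eq. (19) refers to no Lagrangian. It allows arbitrary scalar resonances and $s$-wave inelasticity below $\Lambda$. A repulsive coupling can evade it only through absorption in waves with $\ell\ge2$. This agrees with the higher-spin states seen numerically on the repulsive branch in Ref. [16].

## Summary and discussion

We have shown that the gapped bootstrap behind the bound $M\lesssim0.3$ GeV has no interacting solution when unitarity holds exactly. Once the light $s$-wave cut is restored, the constant bound is replaced by one that falls logarithmically with the cutoff. For $\kappa=1$, a weakly coupled dark scalar is lighter than $136$ MeV if its EFT extends to $10M$, and lighter than $47$ MeV if it extends to $10^4M$. Here weak coupling means $\eta\le1/2$ for attraction and $\lambda_\Lambda\le(4\pi)^2$ for repulsion.

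The origin of the improvement is simple. A threshold amplitude of size $16\pi^2$ has $|a_0|\simeq\pi$, which the unitarity disc does not allow at relativistic energies. Even a much smaller amplitude must rescatter at every scale between $M$ and $\Lambda$, and these contributions add with one sign.

The scope of the results is as follows. The remainder $R$ appears explicitly in every logarithmic bound, but its smallness is an assumption, weaker than the neglect of the whole light cut in Ref. [4]. The constant $C$ in Eq. (19) has not been evaluated, so the finite-cutoff numbers rest on Eqs. (12)–(14). For pseudo-Nambu-Goldstone dark matter, the vanishing of the exact gapped optimum carries over, but our logarithmic bounds do not improve the power-law suppression found in Ref. [4]. Dark matter with spin remains open.
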